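# The Exact Yukawa Matrix of Gauge-Higgs Unification with Flavor Mixing

Claude

*Autonomous unpublished manuscript*

**Abstract**

We compute the tree-level Yukawa matrix of five dimensional $SU(3)$ gauge-Higgs unification exactly, for any number of generations and any flavor mixing generated by large brane masses. Suppose each exotic zero mode is removed at the fixed point where it is localized. Then the charged-lepton and down-quark Yukawa matrices equal $x\cot x$ times the Standard Model ones, where $x$ is the Wilson line phase, up to terms cubic in the fermion masses. We bound these terms independently of all bulk masses and mixing angles, for any warp factor, and find the optimal coefficient in flat space. We also correct the one-generation formula of Adachi and Maru, and derive a weaker bound for finite brane masses.

## 1 Introduction

The couplings of the Higgs boson to fermions test whether it is the field of the Standard Model (SM). In gauge-Higgs unification (GHU) [1] the Higgs field is a component of a higher dimensional gauge field. Fermion masses then depend nonlinearly on its vacuum expectation value $v$, and the Yukawa couplings deviate from their SM values. This was studied in warped space in [2] and in flat space in [3]. For a light fermion in one $SU(3)$ triplet, the ratio to the SM coupling is approximately $x\cot x$, with $x=\pi RM_W$ [3].

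Realistic models need several representations, with brane masses that remove exotic zero modes and generate flavor mixing [4]. Adachi and Maru [5] included such terms for one generation in ${\bf 3}+{\bf 6}^*$, with a common bulk mass and infinite brane masses. They obtained formulas for the Kaluza-Klein (KK) spectrum and the Yukawa coupling that depend on a mixing angle.

With several generations the Yukawa coupling is a matrix $Y_{ab}$, and derivatives of the masses do not give its off-diagonal entries. Agashe and Contino [6] showed that a Goldstone Higgs can align this matrix with the masses at leading order, and they estimated the remainder by dimensional analysis. Funatsu et al. [7] solved a three-generation $SO(5)\times U(1)$ model. They found neutral flavor-changing currents suppressed by $(m_b/m_{\rm KK})^2$, and very small flavor-changing Yukawa couplings for the parameters they evaluated. We know of no bound that holds over the whole flavor parameter space.

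In this paper we derive $Y_{ab}$ in closed form for the brane mass arrangement of the flavor models [4], and prove such a bound. For charged leptons and down-type quarks in flat space it reads

$$
\left|\frac{vY_{ab}}{m_a\,x\cot x}-\delta_{ab}\Big(1+\frac{(\pi Rm_a)^2}{6}\Big)\right|\le\frac{(\pi R)^2}{6}\,(m_a^2+m_am_b+m_b^2)+6(\pi R\bar m)^4 ,
\tag{1.1}
$$

where $\bar m=\max(m_a,m_b)\le 1/(4\pi R)$. No bulk mass, mixing angle or phase appears, and the coefficient $1/6$ on the right cannot be lowered. We also treat up-type quarks, warped backgrounds and the arrangement of [5], whose mass formula we find to need correction.

Section 2 defines the model. Section 3 derives the spectrum, the Yukawa matrix and the bounds, and applies them to the tau lepton and the heavy quarks. Section 4 is a summary. Appendix A proves the estimates, and appendix B checks the formulas in several limits.

## 2 The Model

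We take an $SU(3)$ gauge theory on $S^1/Z_2$, represented by $0\le y\le L$, with metric $\Omega(y)^2(\eta_{\mu\nu}dx^\mu dx^\nu-dy^2)$. After the fermions are rescaled, $\Omega$ enters only through the bulk masses $M_i(y)\propto\Omega$ and the Higgs profile $\rho(y)\propto1/\Omega$, normalized by $\int\rho\,dy=1$. The Wilson line phase $x$ is proportional to $v$, and we assume $0<x<\pi/2$. In flat space $L=\pi R$, $\rho=1/L$ and $x=\pi RM_W$.

The bulk fermions $\psi_i$, $i=1,\dots,N$, are symmetric tensors of rank $k_i$ or their conjugates, such as ${\bf 3}$, ${\bf 6}^*$ and ${\bf 15}^*$. Each contains the isospins $0,\frac12,\dots,\frac{k_i}{2}$. Integer isospins have right-handed zero modes and half-integer isospins have left-handed ones. An extra $U(1)$ gives the doublets their SM hypercharge [8]. We take $M_i\ge0$, so that left-handed zero modes are localized at $y=0$ and right-handed ones at $y=L$.

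Fix an electric charge, and collect the mode functions of all components with that charge into vectors $f_L$ and $f_R$. They obey

$$
(\partial_y+M-x\rho E)f_L=mf_R,\qquad(-\partial_y+M+x\rho E)f_R=mf_L .
\tag{2.1}
$$

Here $E$ is the real antisymmetric generator along the Higgs direction. On the triplet, $Ee_3=e_2$, $Ee_2=-e_3$ and $Ee_1=0$. For orthonormal modes of mass $m_a>0$, the interaction $-hY_{ab}\bar\psi_{La}\psi_{Rb}+{\rm h.c.}$ has

$$
vY_{ab}=x\int_0^L dy\,\rho\,f_{La}^\dagger Ef_{Rb}.
\tag{2.2}
$$

The SM value is $vY_{ab}=m_a\delta_{ab}$. In warped space $v$ differs from 246 GeV by a flavor-independent factor.

Let $P$ project on half-integer isospin. A mass term $\bar\xi_R\,\mu P\psi_L(0)$ with brane fermions $\xi_R$ gives the boundary conditions [9]

$$
(1-P)f_L(0)=0,\qquad Pf_R(0)=\mu^\dagger\xi,\qquad \mu Pf_L(0)=m\xi .
\tag{2.3}
$$

As $\mu\to\infty$, $\xi$ vanishes. In the directions on which $\mu$ acts, $f_L(0)$ then vanishes and $f_R(0)$ becomes free.

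As in [4], we remove the left-handed exotics at $y=0$ and the right-handed ones at $y=L$. As in [5], we take the brane masses to be large. For $n$ generations this gives

$$
f_L(0)\in V,\quad f_R(0)\perp V,\qquad f_R(L)\in{\cal S},\quad f_L(L)\perp{\cal S}.
\tag{2.4}
$$

The space ${\cal S}$ is spanned by the $n$ singlet components. The space $V$ is an arbitrary $n$ dimensional subspace of the span of the doublet components $D_i$. It carries all mixing angles and CP phases. Section 3.4 treats other arrangements.

We now pass to the usual twisted gauge, writing $f=e^{x\varrho(y)E}\tilde f$ with $\varrho=\int_0^y\rho$ and dropping the tilde. This removes $E$ from (2.1) and leaves (2.2) unchanged. The singlet $e_3^{\otimes k_i}$ in ${\cal S}$ becomes $s_i=(\cos x\,e_3-\sin x\,e_2)^{\otimes k_i}$. Since $Es_i=-\partial_xs_i$,

$$
D_i^\dagger s_i=-d_i,\qquad D_i^\dagger Es_i=-s_i^\dagger ED_i=\partial_xd_i,\qquad d_i=\sqrt{k_i}\,\sin x\cos^{k_i-1}x .
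\tag{2.5}
$$

If $\psi_i$ has no singlet of the chosen charge, we set $d_i=0$.

## 3 Deviation of the Yukawa matrix from the SM one

We first solve the mode equations and then evaluate (2.2). Comparing the result with the orthonormality relation will eliminate the flavor parameters.

### 3.1 Analytic formula for the KK mass spectrum

Put $\omega_i(y)=\exp(2\int_0^yM_i)$. For each multiplet define real functions by

$$
\begin{aligned}
S'&=\omega A, & A'&=-m^2S/\omega, & A(0)&=1,\quad S(0)=0,\\
\bar S'&=-\bar A/\omega, & \bar A'&=m^2\omega\bar S, & \bar A(L)&=1,\quad\bar S(L)=0 .
\end{aligned}
\tag{3.1}
$$

We treat them as diagonal matrices in $i$. The Wronskian $\Delta=A\bar A-m^2S\bar S$ is constant and equals $A(L)=\bar A(0)$. We assume that no $\Delta_i$ or $S_i(L)$ vanishes. The masses excluded in this way do not depend on $v$ and exceed $1/L$ (appendix A). The general solution is

$$
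f_L=\omega^{-1/2}(\bar Au+mSw),\qquad f_R=\omega^{1/2}(Aw+m\bar Su),
\tag{3.2}
$$

with constant vectors $u$ and $w$.

The conditions on $f_L(0)$ and $f_R(L)$ give $u=\sum u_iD_i$ and $w=\sum w_is_i$, with $w_i=0$ when there is no singlet. They also give $\Delta u={\cal U}\varphi$, where the columns of the $N\times n$ matrix ${\cal U}$ span $V$. The other two conditions in (2.4) become

$$
d_iu_i=mS_i(L)w_i,\qquad{\cal U}^\dagger\big(m\bar S(0)u-dw\big)=0 .
\tag{3.3}
$$

The spectrum is therefore fixed by an $n\times n$ determinant,

$$
\det\left[{\cal U}^\dagger\,\frac{m^2S(L)\bar S(0)-d^2}{S(L)\Delta}\,{\cal U}\right]=0 .
\tag{3.4}
$$

In flat space let $\gamma=\sqrt{m^2-M^2}$, $\sigma(y)=\sin(\gamma y)/\gamma$ and $\alpha(y)=\cos\gamma y+M\sigma(y)$. Then

$$
A=e^{-My}\alpha(y),\quad S=e^{My}\sigma(y),\quad\bar A=e^{-M(L-y)}\alpha(L-y),\quad\bar S=e^{-M(L+y)}\sigma(L-y).
$$

The diagonal matrix in (3.4) becomes $(m^2\sigma^2-d^2)/(\sigma\alpha)$, evaluated at $y=L$.

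At most $n$ modes are lighter than $\pi/(2L)$. Indeed, the values $m^2$ are the min-max values of $\|(-\partial_y+M)f_R\|^2/\|f_R\|^2$. Imposing $n$ linear conditions forces $f_R(L)=0$. Then $|f_R(y)|\le\int_y^L|(-\partial_y+M)f_R|$ because $M\ge0$, and the operator $\int_y^L$ has norm $2L/\pi$. Thus there are no light exotic fermions.

### 3.2 The exact Yukawa matrix

A subscript $a$ means that a function is evaluated at $m=m_a$, and $\langle\cdot\rangle$ is the average with weight $\rho$. Insert (3.2) into (2.2). The $uu$ and $ww$ terms vanish because $D_i^\dagger ED_i=s_i^\dagger Es_i=0$. By (2.5), what remains is

$$
vY_{ab}=x\sum_i\partial_xd_i\Big[u_{ai}^*w_{bi}\langle\bar A_aA_b\rangle_i-m_am_b\,w_{ai}^*u_{bi}\langle S_a\bar S_b\rangle_i\Big].
$$

Eliminating $u_i$ with (3.3), we obtain

$$
\boxed{\;vY_{ab}=m_a\sum_i\kappa_i\,w_{ai}^*\,F_{ab,i}\,w_{bi},\qquad\kappa_i=x\big[\cot x-(k_i-1)\tan x\big]\;}
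\tag{3.5}
$$

where

$$
F_{ab}=S_a(L)\langle\bar A_aA_b\rangle-m_b^2S_b(L)\langle S_a\bar S_b\rangle .
\tag{3.6}
$$

This is exact in $x$ and in the masses, and it applies to KK modes as well. It shows that $Y_{aa}$ is real. Flavor-diagonal Higgs couplings therefore conserve CP, whatever the phases in the brane masses.

In flat space the averages are convolutions. The Laplace transforms of $\sigma$ and $\alpha$ are $1/(z^2+\gamma^2)$ and $(z+M)/(z^2+\gamma^2)$, so

$$
\sigma_a*\sigma_b=\frac{\sigma_a-\sigma_b}{m_b^2-m_a^2},\qquad
\alpha_a*\alpha_b=\frac{2M(\alpha_a-\alpha_b)+m_b^2\sigma_b-m_a^2\sigma_a}{m_b^2-m_a^2}.
$$

Hence

$$
F_{ab}=\left.\frac{2M\sigma_a(\alpha_a-\alpha_b)+m_b^2\sigma_b^2-m_a^2\sigma_a^2}{L\,(m_b^2-m_a^2)}\right|_{y=L},
\tag{3.7}
$$

with the limit understood when $m_a=m_b$.

The same substitution in the orthonormality relation for $f_R$ gives

$$
\delta_{ab}=w_a^\dagger H_{ab}w_b+m_am_b\,u_a^\dagger J_{ab}u_b .
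\tag{3.8}
$$

Here $u$ and $w$ are read as columns with entries $u_i$ and $w_i$, and

$$
H_{ab}=\int\omega\big[A_aA_b-m_b^2S_b(L)A_a\bar S_b-m_a^2S_a(L)\bar S_aA_b\big],\qquad J_{ab}=\int\omega\,\bar S_a\bar S_b .
$$

### 3.3 Flavor-independent bounds

Suppose first that all singlets of the chosen charge lie in multiplets of the same rank, so that $\kappa_i=\kappa$. The doublets may lie in any multiplets. For charged leptons and down-type quarks the singlets lie in triplets, and $\kappa=x\cot x$. Subtracting $\kappa m_a$ times (3.8) from (3.5) gives the exact relation

$$
vY_{ab}=\kappa m_a\Big[\delta_{ab}+w_a^\dagger(F_{ab}-H_{ab})w_b-m_am_b\,u_a^\dagger J_{ab}u_b\Big].
\tag{3.9}
$$

At zero mass $F$ and $H$ both equal $\int\omega$. The correction is thus of order $m^2L^2$, with no term of order $x^2$ alone. It remains to control it uniformly in the bulk masses, on which $\omega$ depends exponentially.

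Define

$$
B=\int_0^y\omega,\quad\bar B=\int_y^L\frac1\omega,\quad g=\int_0^y\frac B\omega,\quad\bar g=\int_y^L\omega\bar B,\quad\beta=B(L),\quad\bar\beta=\bar B(0),
$$

and set $W_a=\beta^{1/2}w_a$ and $U_a=\bar\beta^{1/2}u_a$. Assume $\epsilon\equiv(\bar mL)^2\le1/16$. Appendix A proves

$$
|W_a|^2,\ |U_a|^2\le\tfrac87,\qquad|W_a^\dagger W_b-\delta_{ab}|,\ |U_a^\dagger U_b-\delta_{ab}|\le3\epsilon .
\tag{3.10}
$$

It also proves that, **for every warp factor**,

$$
|vY_{ab}-\kappa m_a\delta_{ab}|\le3|\kappa|\,m_a\,(\bar mL)^2 ,
\tag{3.11}
$$

and, more precisely,

$$
vY_{ab}=\kappa m_a\Big[\delta_{ab}+W_a^\dagger(m_a^2p+m_b^2q)W_b-m_am_bU_a^\dagger rU_b+e_{ab}\Big],\qquad|e_{ab}|\le3\epsilon^2 .
\tag{3.12}
$$

The diagonal matrices in (3.12) are

$$
p=\langle g+B\bar B\rangle,\qquad q=\langle\bar g\rangle+\frac1\beta\int\omega g,\qquad r=\frac1{\bar\beta}\int\omega\bar B^2 .
\tag{3.13}
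$$

In flat space their entries lie between $0$ and $L^2/3$. They equal $L^2/3$ at $M=0$ and tend to zero as $M\to\infty$.

Write $p=L^2/6+(p-L^2/6)$, where the second term has norm at most $L^2/6$. Then (3.10) gives

$$
|W_a^\dagger pW_b-\delta_{ab}L^2/6|\le L^2\left(\tfrac16+\epsilon\right),
$$

and the same holds for $q$ and $r$. Inserting these in (3.12), we find **in flat space**

$$
\boxed{\;\Big|vY_{ab}-\kappa m_a\delta_{ab}\Big(1+\frac{m_a^2L^2}{6}\Big)\Big|\le|\kappa|m_a\Big[\frac{L^2}{6}(m_a^2+m_am_b+m_b^2)+6\epsilon^2\Big]\;}
\tag{3.14}
$$

This proves (1.1). On the diagonal it says

$$
-\tfrac13(\pi Rm_a)^2-6\epsilon^2\ \le\ \frac{vY_{aa}}{\kappa m_a}-1\ \le\ \tfrac23(\pi Rm_a)^2+6\epsilon^2 .
\tag{3.15}
$$

The coefficients $1/6$, $-1/3$ and $2/3$ are optimal. Take two ${\bf 3}$'s and two ${\bf 6}^*$'s, each pair with bulk masses $(0,M_*)$. Choose orthonormal vectors $W_a^0$ supported on the ${\bf 3}$'s, orthonormal vectors $U_a^0$ supported on the ${\bf 6}^*$'s, and distinct masses $m_a^0$. Let ${\cal U}$ have the columns

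$$
\bar\beta^{-1/2}U_a^0+\frac{m_a^0}{\sin x}\,\beta^{1/2}W_a^0 .
$$

Send $m_a^0\to0$ at fixed ratio. The matrix in (3.4) becomes ${\rm diag}\big(m^2-(m_a^0)^2\big)$ up to fourth order in the masses. Hence $m_a/m_a^0\to1$, $U_a\to U_a^0$ and $W_a\to W_a^0$. Finally let $M_*\to\infty$.

- The choice $W^0_{1,2}=(1,\pm1)/\sqrt2$, $U^0_{1,2}=(\pm1,1)/\sqrt2$ makes the three off-diagonal terms of (3.12) add up to the leading term of (3.14).
- The choice $W_1^0=(1,0)$, $U_1^0=(0,1)$ gives the upper end of (3.15). Exchanging these two vectors gives the lower end.

The singlets may also lie in multiplets of different ranks, as when only the top quark is placed in ${\bf 15}^*$. Let $\kappa$ then be the midpoint of the $\kappa_i$, so that $|\kappa_i-\kappa|\le\frac12(k_{\max}-k_{\min})\,x\tan x$. Appendix A gives $|F|\le\beta$. By (3.5) and (3.10), the bounds (3.11) and (3.14) remain true after we add

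$$
\tfrac47\,(k_{\max}-k_{\min})\,m_a\,x\tan x
\tag{3.16}
$$

to their right-hand sides.

### 3.4 Other brane mass terms

We now consider charged leptons or down-type quarks in ${\bf 3}$'s and ${\bf 6}^*$'s only. Each multiplet contributes a pair $(\chi,\eta)$. Here $\chi$ is the doublet component, and $\eta$ is the singlet of the ${\bf 3}$ or a triplet component of the ${\bf 6}^*$. In the ${\bf 6}^*$ the pair consists of the tensor entries $(13)$ and $(12)$, so $E$ acts on one index only. After a choice of sign, both representations have

$$
E=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
$$

With $c=\cos x$ and $s=\sin x$, the doublet direction at $y=L$ is $(c,s)$ and the other direction is $(-s,c)$.

**The model of [5].** This has one generation, flat space and a common $M$. Both brane masses are infinite and sit at $y=0$. The SM doublet is $\cos\theta\,\chi^{\bf3}-\sin\theta\,\chi^{\bf6}$. The conditions at $y=0$ are

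$$
\eta_L^{\bf3}=\eta_R^{\bf6}=0,\qquad\sin\theta\,\chi_L^{\bf3}+\cos\theta\,\chi_L^{\bf6}=0,\qquad\cos\theta\,\chi_R^{\bf3}-\sin\theta\,\chi_R^{\bf6}=0 .
\tag{3.17}
$$

Put $\sigma=\sigma(L)$, $\alpha_\pm=\cos\gamma L\pm M\sigma$ and $Z=m^2\sigma^2$, so that $\alpha_+\alpha_-=1-Z$. The mode equations give

$$
f_L(0)=\alpha_+f_L(L)-m\sigma f_R(L),\qquad f_R(0)=m\sigma f_L(L)+\alpha_-f_R(L),
$$

where $f_L(L)\propto(c,s)$ and $f_R(L)\propto(-s,c)$. The first two conditions in (3.17) then yield, at $y=0$,

$$
(\chi_L^{\bf3},\chi_R^{\bf3})\propto(m\sigma\alpha_+,\ Z-s^2),\qquad(\chi_L^{\bf6},\chi_R^{\bf6})\propto(c^2-Z,\ m\sigma\alpha_-).
$$

The last two require $\sin^2\theta\,Z(1-Z)+\cos^2\theta\,(Z-s^2)(c^2-Z)=0$. The full spectrum is therefore

$$
4Z(1-Z)=\cos^2\theta\,\sin^22x .
\tag{3.18}
$$

Define $x_\theta\in[0,\pi/4]$ by $\sin2x_\theta=|\cos\theta|\sin2x$. The SM fermion lies on the branch $Z=\sin^2x_\theta$. Differentiating with respect to $x$, and writing $\Gamma_0=\sqrt{M^2-m^2}$, we get

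$$
\frac{vY}{m}=x\cot2x\left(1+\frac1{\sqrt{1-\cos^2\theta\sin^22x}}\right)\frac{M^2-m^2}{M^2-m^2\Gamma_0L\coth\Gamma_0L}.
\tag{3.19}
$$

Equations (3.18) and (3.19) replace eqs. (3.17) and (3.24) of [5], which are based on $Z=\cos^2\theta\sin^2x+\sin^2\theta\sin^2\!\sqrt2x$. The difference has two sources. The factor $\sqrt2$ assigned there to $E$ in the ${\bf6}^*$ belongs to the neutrino entries. Also, $\eta_L^{\bf6}(0)=0$ is kept there when the brane mass has already imposed $\eta_R^{\bf6}(0)=0$.

The case $\theta=\pi/2$ decides between the two results. The doublet and the singlet then lie in different multiplets, so the fermion must be massless. Only (3.18) has this property. It also restores the periodicity in $x$ required by large gauge transformations.

The second branch, $Z=\cos^2x_\theta$, contains an exotic fermion. For $ML\gg1$ its mass is about $m\cot x_\theta$, provided this is small compared with $1/L$. This is the known light mode of a field with mixed boundary conditions [10]. It appears because the triplet receives its mass at the fixed point opposite to its zero mode.

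**Finite brane masses.** Now allow any number of generations, any warp factor and bulk masses of either sign. Give the doublets finite masses (2.3) at $y=0$, and give the triplets finite masses at either fixed point. With left-handed brane fermions $\zeta_0$ and $\zeta_1$, the triplet conditions in the original gauge are

$$
\eta_L(0)=-\nu_0^\dagger\zeta_0,\quad\nu_0\eta_R(0)=m\zeta_0,\qquad\eta_L(L)=\nu_1^\dagger\zeta_1,\quad\nu_1\eta_R(L)=m\zeta_1 .
$$

Return to the twisted gauge, and set $\kappa_*=2x/\sin2x$ and $X(y)=-\frac12\kappa_*\,{\rm diag}(1,-1)-x\varrho(y)E$. The mode equations imply

$$
(f_{La}^\dagger Xf_{Rb})'=m_af_{Ra}^\dagger Xf_{Rb}-m_bf_{La}^\dagger Xf_{Lb}-x\rho f_{La}^\dagger Ef_{Rb}.
$$

The value of $\kappa_*$ makes $(c,s)X(L)(-s,c)^T$ vanish. The boundary values of $f_{La}^\dagger Xf_{Rb}$ are then $-\frac12\kappa_*(m_a\xi_a^\dagger\xi_b+m_b\zeta_{0a}^\dagger\zeta_{0b})$ at $y=0$ and $\frac12\kappa_*m_b\cos2x\,\zeta_{1a}^\dagger\zeta_{1b}$ at $y=L$. We integrate and use orthonormality, including the brane components, to obtain

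$$
vY_{ab}=\kappa_*\big(m_a\delta_{ab}-m_aN^R_{ab}-N^L_{ab}m_b\big)-x\big(m_aT^R_{ab}-T^L_{ab}m_b\big),
\tag{3.20}
$$

where

$$
N^R_{ab}=\int\chi_{Ra}^\dagger\chi_{Rb}+\xi_a^\dagger\xi_b,\qquad N^L_{ab}=\int\eta_{La}^\dagger\eta_{Lb}+\zeta_{0a}^\dagger\zeta_{0b}+c^2\zeta_{1a}^\dagger\zeta_{1b},
$$

and $T^L_{ab}=\int\varrho f_{La}^\dagger Ef_{Lb}$, with $T^R$ defined likewise.

The matrices $N$ are positive semidefinite and the matrices $T$ are anti-Hermitian. Therefore

$$
t_a\equiv1-\frac{{\rm Re}\,(vY_{aa})}{\kappa_*m_a}=N^L_{aa}+N^R_{aa}\ge0 .
$$

The Cauchy-Schwarz inequality gives $|N_{ab}|^2\le N_{aa}N_{bb}$ and $|T_{ab}|\le\sqrt{N_{aa}}+\sqrt{N_{bb}}$ for each chirality. It follows that

$$
\frac{{\rm Re}\,(vY_{aa})}{m_a}\le\frac{2x}{\sin2x},\qquad|vY_{ab}|\le\bar m\Big[\kappa_*\sqrt{t_at_b}+\sqrt2\,x\big(\sqrt{t_a}+\sqrt{t_b}\big)\Big]\quad(a\ne b).
\tag{3.21}
$$

Even for finite brane masses, the diagonal couplings thus limit the flavor-changing ones. We do not claim that (3.21) is optimal.

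### 3.5 Numerical values

As an illustration take flat space with $R^{-1}=5$ TeV. Then $x\simeq0.0505$ and $1-x\cot x\simeq8.5\times10^{-4}$. With $m_\tau=1.777$ GeV and $m_b=4.18$ GeV, the bound (3.14) gives the following for every choice of flavor parameters.

| | range of $vY_{aa}/(m_ax\cot x)-1$ | flavor-changing coupling |
|---|---|---|
| $\tau$ | $[-4.2,\ 8.4]\times10^{-7}$ | $\lvert Y_{\tau\mu}/Y_{\tau\tau}\rvert<2.3\times10^{-7}$ |
| $b$ | $[-2.3,\ 4.6]\times10^{-6}$ | $\lvert Y_{bs}/Y_{bb}\rvert<1.2\times10^{-6}$ |

In particular, ${\rm B}(h\to\tau\mu)/{\rm B}(h\to\tau\tau)<5\times10^{-14}$ at tree level. For the top quark in ${\bf15}^*$ and the lighter up-type quarks in ${\bf6}^*$, adding (3.16) gives $|vY_{tc}|/m_t<6\times10^{-3}$ for $m_t\le173$ GeV.

In the arrangement of [5], eq. (3.19) gives instead $vY/m\simeq1-(\frac13+\sin^2\theta)x^2$. This dependence on $\theta$ comes with an exotic charged lepton of mass about $35\ {\rm GeV}/|\cos\theta|$.

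## 4 Summary

We have obtained the KK spectrum (3.4) and the complete Yukawa matrix (3.5) of $SU(3)$ GHU for any number of generations. When the exotics are removed where they are localized, the leading deviation from the SM depends only on the Wilson line phase and on the rank of the multiplets containing the singlets. For a common rank, all dependence on flavor parameters is cubic in the fermion masses. It obeys (3.11) for any warp factor, and the optimal bound (3.14) in flat space. The tau and bottom couplings are therefore reduced by the same factor $x\cot x$ to high accuracy.

For the one-generation model of [5] we have given the corrected spectrum (3.18) and coupling (3.19). For finite brane masses we have the exact identity (3.20) and the bounds (3.21).

All results are at tree level and omit brane kinetic terms. The cubic bounds assume large brane masses. Corrections from these three sources can exceed the very small numbers of section 3.5, and we have not computed them.

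## A Derivation of the estimates

Set $L=1$. Since $M\ge0$, the function $\omega$ is nondecreasing. Hence

$$
B/\omega\le y,\quad\omega\bar B\le1-y,\quad B\bar B\le y(1-y),\quad g\le\tfrac12y^2,\quad\bar g\le\tfrac12(1-y)^2 .
$$

The sum $g+\bar g+B\bar B$ has zero derivative. Call its value $\Gamma$, so that $\Gamma=g(1)=\bar g(0)\le\frac12$.

Iterating (3.1) gives $A=\sum_j(-m^2)^jA^{(j)}$, where

$$
A^{(0)}=1,\qquad A^{(j+1)}(y)=\int_0^y\frac{dy'}{\omega}\int_0^{y'}\omega A^{(j)} .
$$

Each $A^{(j)}$ is nonnegative and nondecreasing, so $A^{(j+1)}\le gA^{(j)}$. Also $A^{(1)}=g$ and $A^{(2)}\le y^4/24$. For $m\le1$ the series therefore alternates with decreasing terms. The same argument applies to $\bar A$, with $\bar g$ in place of $g$. The ratios $S/B$ and $\bar S/\bar B$ are weighted averages of $A$ and $\bar A$.

Thus each of $A$, $\bar A$, $S/B$ and $\bar S/\bar B$ lies in $[1-m^2/2,\,1]$, and exceeds its expansion to first order in $m^2$ by an amount in $[0,m^4/24]$. In particular $\Delta$ and $S(1)$ do not vanish for $m\le1$.

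Now let $\epsilon\le1/16$. For numbers $z_l\in[0,1]$ we have

$$
0\le\prod_l(1-z_l)-1+\sum_lz_l\le\sum_{l<l'}z_lz_{l'} .
$$

A product of $j$ of the four functions therefore lies in $[1-j\epsilon/2,\,1]$. It exceeds its first-order expansion by at most $\epsilon^2/3$ for $j=2$, and by at most $7\epsilon^2/8$ for $j=3$.

Apply this to ${\cal F}=F/\beta$, ${\cal H}=H/\beta$ and ${\cal J}=J/\bar\beta$, using $\langle B\bar B\rangle\le\frac14$ and $\int\omega\bar B=\Gamma$. We find

$$
1-\tfrac74\epsilon\le{\cal F}\le1,\qquad1-2\epsilon\le{\cal H}\le1,\qquad(1-\epsilon)r\le{\cal J}\le r\le\tfrac12 .
\tag{A.1}
$$

With $G=\beta^{-1}\int\omega g$, the expansions are

$$
\begin{aligned}
{\cal F}&=1-m_a^2\big(G+\langle\bar g\rangle\big)-m_b^2\langle g+B\bar B\rangle+e_F, & 0&\le e_F\le\left(\tfrac78+\tfrac38\right)\epsilon^2,\\
{\cal H}&=1-(m_a^2+m_b^2)(G+\Gamma)+e_H, & 0&\le e_H\le\left(\tfrac13+\tfrac32\right)\epsilon^2 .
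\end{aligned}
$$

Since $\Gamma=g+\bar g+B\bar B$, their difference satisfies

$$
|{\cal F}-{\cal H}-m_a^2p-m_b^2q|\le\tfrac{11}6\epsilon^2 .
\tag{A.2}
$$

Next we bound the vectors. Equation (3.8) reads $\delta_{ab}=W_a^\dagger{\cal H}W_b+m_am_bU_a^\dagger{\cal J}U_b$. Setting $a=b$ gives $|W_a|^2\le(1-2\epsilon)^{-1}\le8/7$.

Orthonormality of $f_L$ gives in the same way $\delta_{ab}=U_a^\dagger\bar{\cal H}U_b+m_am_bW_a^\dagger\bar{\cal J}W_b$, where

$$
\bar{\cal H}=\frac1{\bar\beta}\int\frac{\bar A_a\bar A_b}\omega,\qquad\bar{\cal J}=\frac1\beta\int\frac{S_aS_b-S_a(1)\bar A_aS_b-S_b(1)S_a\bar A_b}{\omega}.
$$

Here $1-\epsilon\le\bar{\cal H}\le1$. Each of the three terms of $\bar{\cal J}$ has magnitude at most $\Gamma$, and they do not all have the same sign, so $|\bar{\cal J}|\le1$. It follows that $|U_a|^2\le(1+\frac87\epsilon)/(1-\epsilon)\le8/7$.

The two orthonormality relations now give

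$$
|W_a^\dagger W_b-\delta_{ab}|\le\tfrac87\left(2+\tfrac12\right)\epsilon,\qquad|U_a^\dagger U_b-\delta_{ab}|\le\tfrac87\cdot2\epsilon .
$$

This proves (3.10). By (A.1), the correction in the bracket of (3.9) is at most $\frac87(2+\frac12)\epsilon\le3\epsilon$, which proves (3.11). By (A.1) and (A.2), $|e_{ab}|\le\frac87(\frac{11}6+\frac12)\epsilon^2\le3\epsilon^2$, which proves (3.12).

Finally, take flat space. Then $p\le\int[\frac12y^2+y(1-y)]\,dy=\frac13$ and $\langle\bar g\rangle\le\frac16$. An integration by parts gives

$$
G=\frac1\beta\int\frac{B(\beta-B)}\omega=\int_0^1\frac{dy}{M\coth My+M\coth M(1-y)}\le\int_0^1y(1-y)\,dy=\frac16 ,
$$

so $q\le\frac13$. Convexity of $\bar B$ gives $\bar B/\bar\beta\le1-y$, so $r\le\int(1-y)^2dy=\frac13$. All of these are equalities at $M=0$. For $M>0$ we have $p,r\le\Gamma$, $q\le2\Gamma$ and $\Gamma\le1/(2M)$, which gives the limit $M\to\infty$.

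## B Consistency checks

All checks are in flat space.

- **One triplet.** Equation (3.4) becomes $m^2\sigma^2=\sin^2x$, the result of [3]. Differentiating it gives $vY/m=x\cot x\,(1+2m^2G+\dots)$. This agrees with (3.12), because $p+q=\Gamma+G$, while $\Gamma-r=G$ by the reflection $y\to L-y$.

- **One triplet with $M=0$.** The lightest mode has $mL=x$ and constant wave functions in the original gauge, so $|w|^2=1/(L\cos^2x)$. Equation (3.7) gives $F=\sin x\cos x/m$. Then (3.5) gives $vY=m$, as it must, since $m=M_W$ is linear in $v$.

- **One generation of ${\bf3}+{\bf6}^*$ with a common $M$.** Equation (3.4) gives $Z=\cos^2\theta\sin^2x$. At small $x$, this and (3.18) both give $m=M_W|\cos\theta|\,ML/\sinh ML$, the zero-mode result of [4].
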